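\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{A direct proof of the Lyapunov property of subsolutions for finite state nonlinear Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budhiraja, Dupuis, Fischer and Ramanan associated a partial differential
equation (PDE) with the forward equation of a finite state nonlinear Markov
process, and stated that its positive definite subsolutions are local Lyapunov
functions. That statement is false without a nondegeneracy hypothesis. We give
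the necessary and sufficient hypothesis and prove the resulting theorem in a
few lines, without convex duality. The inequality at the center of the proof is
known from chemical kinetics. For solutions of the PDE with irreducible rates,
we also show that the hypothesis holds automatically near a locally stable
fixed point. Locally Gibbs systems and several counterexamples are presented.
\end{abstract}

\section{Introduction}

This paper is concerned with Lyapunov functions for the ordinary differential
equation (ODE)
\begin{equation}
\frac{d}{dt}p(t)=p(t)\Gamma(p(t)). \label{eq:ode}
\end{equation}
The row vector $p(t)$ lies in the simplex $\mathcal{S}$ of probability vectors
on $\mathcal{X}=\{1,\ldots,d\}$, $d\geq2$, and each $\Gamma(r)$,
$r\in\mathcal{S}$, is a rate matrix: its off-diagonal entries are nonnegative
and its rows sum to zero. Equation \eqref{eq:ode} governs the law of a
nonlinear Markov process. Guided by the large deviation behavior of the
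underlying particle system, Budhiraja, Dupuis, Fischer and Ramanan \cite{BDFR}
introduced a stationary PDE, recalled in \eqref{eq:pde} below. Their main
result, Theorem 5.3 of \cite{BDFR}, asserts that when $\Gamma$ is Lipschitz,
every $\mathcal{C}^{1}$ positive definite subsolution $J$ of this PDE is a
local Lyapunov function for \eqref{eq:ode}. The proof passes through strict
concavity of the Hamiltonian, its Legendre duality with a Lagrangian, and an
argument by contradiction.

The theorem cannot be proved as printed, because it is false. Its proof uses
three facts that do not follow from the hypotheses: that $\Gamma(r)$ is
irreducible, that $r$ is an interior point of $\mathcal{S}$, and that $J$ has
no critical point other than its minimizer. The last is the serious one, since
without it even local stability can fail (Example \ref{ex:crit}). Theorem
\ref{thm:main} below replaces these three facts by one condition that is
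necessary and sufficient. It therefore covers every case in which the
conclusion of \cite[Theorem 5.3]{BDFR} is true. Its proof consists of one
chain of inequalities and uses no lemma.

That chain rests on the bound $u\leq e^{u}-1$, and this use of the bound is not
new. The Lyapunov property of the leading term of the stationary solution of a
master equation goes back to Hu \cite{Hu}. The closest earlier work is that of
Ge and Qian \cite{GeQian}, who use the same bound, together with its case of
equality, for solutions of the analogous PDE for chemical reactions. Related
descent results are in \cite{FangGao,GaoLiu}, and a derivation from the large
deviation principle is in \cite{Kraaij}. Thus the proof given here is much
simpler than the one in \cite{BDFR}, but its central step is the same as in
\cite{GeQian}, and we do not claim to have shortened that step. What we add is
the exact form of the theorem, the counterexamples, and a repair of the claim
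about critical points in the case of solutions (Theorem \ref{thm:sol}).

Section \ref{sec:def} fixes the definitions. The main theorem is stated and
proved in Section \ref{sec:main}, and nothing later is needed for it. Section
\ref{sec:sol} treats solutions of the PDE and Section \ref{sec:gibbs} treats
locally Gibbs systems. Finally, Section \ref{sec:ex} shows by example that none
of the three facts above can simply be dropped.

\section{Lyapunov Functions and Subsolutions}
\label{sec:def}

The terminology is that of \cite{BDFR}. The following condition is in force
throughout, so that \eqref{eq:ode} has a unique solution from each point of
$\mathcal{S}$.

\begin{condition}
\label{cond:lip} Each entry of $\Gamma$ is Lipschitz continuous on $\mathcal{S}$.
\end{condition}

Write $\mathcal{S}^{\circ}$ for the vectors in $\mathcal{S}$ with positive
entries, $e_{x}$ for the coordinate vectors, and
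$\mathcal{H}_{0}\doteq\{v\in\mathbb{R}^{d}:\sum_{x}v_{x}=0\}$. Derivatives are
taken within the hyperplane containing $\mathcal{S}$, so the gradient $DJ(r)$
of a $\mathcal{C}^{1}$ function belongs to $\mathcal{H}_{0}$. A rate matrix is
\emph{irreducible} if every nonempty proper subset of $\mathcal{X}$ can be left
by a jump of positive rate.

We fix a point $\pi^{\ast}\in\mathcal{S}^{\circ}$ with
$\pi^{\ast}\Gamma(\pi^{\ast})=0$, that is, a \emph{fixed point}, and a
relatively open set $\mathbb{D}\subset\mathcal{S}$ containing it. The point
$\pi^{\ast}$ is \emph{locally stable} if all solutions that start close enough
to it converge to it. For a solution with $p(0)\in\mathbb{D}$, let
$\tau\in(0,\infty]$ be its first exit time from $\mathbb{D}$.

\begin{definition}
\label{def:lyap} A function $J$ on $\mathbb{D}$ is \textbf{positive definite}
if it extends continuously to $\bar{\mathbb{D}}$ and $\pi^{\ast}$ is the only
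minimizer of the extension. A positive definite $\mathcal{C}^{1}$ function is a
\textbf{local Lyapunov function} for $(\mathbb{D},\pi^{\ast})$ if every
solution with $p(0)\in\mathbb{D}$ satisfies $\frac{d}{dt}J(p(t))<0$ at all
$t\in[0,\tau)$ for which $p(t)\neq\pi^{\ast}$.
\end{definition}

In \cite{BDFR} positive definiteness is phrased in terms of sublevel sets in
$\bar{\mathbb{D}}$ that shrink to $\{\pi^{\ast}\}$. By compactness the two
formulations agree for uniformly continuous $J$. Since \cite{BDFR} requires
every local Lyapunov function to be uniformly continuous, nothing is lost by
our convention.

For $r\in\mathcal{S}$ and $\alpha\in\mathbb{R}^{d}$, the Hamiltonian is
\[
\boldsymbol{H}(r,\alpha)\doteq-\sum_{x\neq y}r_{x}\Gamma_{xy}(r)
\left[e^{\alpha_{x}-\alpha_{y}}-1\right],
\]
and the stationary PDE is
\begin{equation}
\boldsymbol{H}(r,-DJ(r))=0. \label{eq:pde}
\end{equation}

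\begin{definition}
A $\mathcal{C}^{1}$ function $J$ is a \textbf{solution} on $\mathbb{D}$ if
\eqref{eq:pde} holds at every $r\in\mathbb{D}$, and a \textbf{subsolution} on
$\mathbb{D}$ if $\boldsymbol{H}(r,-DJ(r))\geq0$ at every $r\in\mathbb{D}$.
\end{definition}

\section{The Lyapunov Property of Subsolutions}
\label{sec:main}

\subsection{The main result}

The condition that decides whether $J$ decreases strictly at a point $r$ is
that some available jump is not orthogonal to the gradient:
\begin{equation}
r_{x}\Gamma_{xy}(r)\,\langle DJ(r),e_{y}-e_{x}\rangle\neq0
\quad\mbox{for some }x\neq y. \label{eq:nd}
\end{equation}

\begin{theorem}
\label{thm:main} Let $J$ be a positive definite subsolution on $\mathbb{D}$.
\begin{enumerate}
\item[(a)] For every solution with $p(0)\in\mathbb{D}$, the function $J(p(t))$
is nonincreasing on $[0,\tau)$.

\item[(b)] $J$ is a local Lyapunov function for $(\mathbb{D},\pi^{\ast})$ if
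and only if \eqref{eq:nd} holds at every
$r\in\mathbb{D}\setminus\{\pi^{\ast}\}$.

\item[(c)] Condition \eqref{eq:nd} holds at every
$r\in\mathbb{D}\cap\mathcal{S}^{\circ}$ at which $\Gamma(r)$ is irreducible and
$DJ(r)\neq0$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) together give the conclusion of \cite[Theorem 5.3]{BDFR}
under the three assumptions that its proof makes tacitly. Part (b) applies also
to reducible rates and to sets $\mathbb{D}$ that meet the boundary of
$\mathcal{S}$.

\subsection{Proof of Theorem \ref{thm:main}}

Let $p(t)=r\in\mathbb{D}$ and $g\doteq DJ(r)$. The rows of $\Gamma(r)$ sum to
zero, and $u\leq e^{u}-1$ with strict inequality for $u\neq0$. Hence
\begin{equation}
\begin{aligned}
\frac{d}{dt}J(p(t))&=\sum_{x\neq y}r_{x}\Gamma_{xy}(r)\,(g_{y}-g_{x})\\
&\leq\sum_{x\neq y}r_{x}\Gamma_{xy}(r)\left[e^{g_{y}-g_{x}}-1\right]
=-\boldsymbol{H}(r,-g)\leq0,
\end{aligned}
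\label{eq:chain}
\end{equation}
which is (a). If \eqref{eq:nd} holds at $r$, the first inequality is strict. If
it fails, every term of the first sum is zero, so the derivative vanishes at
$t=0$ for the solution started at $r$. This proves (b). For (c), a nonzero
$g\in\mathcal{H}_{0}$ has entries of both signs, so some jump of positive rate
leaves the set $\{x:g_{x}>0\}$. Since $r\in\mathcal{S}^{\circ}$, that jump
satisfies \eqref{eq:nd}. \rule{0.5em}{0.5em}

\subsection{Comparison with existing proofs}

The paragraph above takes the place of Sections 5.4 and 5.5 of \cite{BDFR}. The
Lagrangian, the duality relations of Lemma 5.5 there, the second derivative
computation of Lemma 5.4 and the argument by contradiction are all unnecessary.
Compared with \cite{GeQian}, the differences are small. We allow subsolutions
and one-way jumps, and we obtain strictness from a single jump out of
$\{x:g_{x}>0\}$ instead of working through the case of equality.

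The scalar bound is also the whole content of \eqref{eq:chain}, in the
following sense. What \eqref{eq:chain} shows is that, for nonnegative weights,
$\sum_{i}a_{i}(e^{u_{i}}-1)\leq0$ implies $\sum_{i}a_{i}u_{i}\leq0$. Apply this
implication to two increments $v<0<u$, with weight $1-e^{v}$ on $u$ and weight
$e^{u}-1$ on $v$. The result is $(e^{v}-1)/v\leq(e^{u}-1)/u$. Letting either
variable tend to zero returns the bound for the other.

\section{Solutions of the Stationary PDE}
\label{sec:sol}

The proof in \cite{BDFR} infers from positive definiteness that $DJ\neq0$ away
from $\pi^{\ast}$. For subsolutions this can fail arbitrarily close to
$\pi^{\ast}$, even when $\Gamma$ is constant. For solutions it is correct near
any fixed point that can have a local Lyapunov function at all, that is, near
any locally stable one.

\begin{theorem}
\label{thm:sol} Suppose that $\mathbb{D}\subset\mathcal{S}^{\circ}$, that
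$\Gamma(r)$ is irreducible for $r\in\mathbb{D}$, and that $J$ is a positive
definite solution on $\mathbb{D}$. If $\pi^{\ast}$ is locally stable, then $J$
is a local Lyapunov function for $(\mathbb{D}_{0},\pi^{\ast})$, for some
relatively open $\mathbb{D}_{0}\subset\mathbb{D}$ containing $\pi^{\ast}$.
\end{theorem}

The proof relies on the next lemma, an instance of the classical principle that
the graph of the gradient of a solution is a union of characteristics. See
Fathi \cite{Fathi} for $\mathcal{C}^{1}$ solutions and regular Hamiltonians,
and \cite{GeQian} for a related statement that assumes a nondegenerate Hessian.
Here $\boldsymbol{H}$ is only Lipschitz in $r$, so we argue directly.

\begin{lemma}
\label{lem:inv} Let $J$ be a solution on $\mathbb{D}\subset\mathcal{S}^{\circ}$,
and let $p(\cdot)$ solve \eqref{eq:ode} with $p(0)\in\mathbb{D}$. If
$DJ(p(0))=0$, then $DJ(p(t))=0$ for all $t\in[0,\tau)$.
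\end{lemma}

\begin{proof}
By continuity, and because the ODE can be restarted at any time, it suffices to
prove the claim on some interval $[0,T]$ with $T>0$. Put
$G(r,\alpha)\doteq-\boldsymbol{H}(r,-\alpha)$, which is convex in $\alpha$, and
\[
b(r)\doteq\nabla_{\alpha}G(r,DJ(r))=\sum_{x\neq y}r_{x}\Gamma_{xy}(r)\,
e^{\langle DJ(r),e_{y}-e_{x}\rangle}(e_{y}-e_{x})\in\mathcal{H}_{0}.
\]
Since $b$ is continuous, Peano's theorem gives $T>0$ and
$q:[0,T]\rightarrow\mathbb{D}$ with $\dot{q}=b(q)$ and $q(0)=p(0)$. For a unit
vector $v\in\mathcal{H}_{0}$ and small $h>0$, the translated curve
$q^{h}\doteq q+hv$ stays in a fixed compact subset of $\mathbb{D}$. Then
\begin{align*}
\frac{d}{dt}\left[J(q^{h})-J(q)\right]
&=\langle DJ(q^{h})-DJ(q),b(q)\rangle\\
&\leq G(q,DJ(q^{h}))-G(q,DJ(q))\\
&=G(q,DJ(q^{h}))-G(q^{h},DJ(q^{h}))\leq Ch\Vert DJ(q^{h})\Vert,
\end{align*}
with $C$ independent of $t$, $v$ and $h$. The first inequality is convexity,
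and the equality after it is \eqref{eq:pde} at $q$ and at $q^{h}$. The last
inequality holds because $r_{x}\Gamma_{xy}(r)$ is Lipschitz in $r$ and
$|e^{\alpha_{y}-\alpha_{x}}-1|$ is at most a constant multiple of
$\Vert\alpha\Vert$ on bounded sets. Integrate, divide by $h$ and send
$h\downarrow0$. As $DJ(q(0))=0$, we obtain
\[
\langle DJ(q(t)),v\rangle\leq C\int_{0}^{t}\Vert DJ(q(s))\Vert\,ds,
\qquad t\in[0,T].
\]
Maximizing over $v$ and applying Gronwall's lemma gives $DJ(q)=0$ on $[0,T]$.
Consequently $b(q)=q\Gamma(q)$ there, and $q=p$ by uniqueness for
\eqref{eq:ode}.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{thm:sol}]
Choose a relatively open ball $\mathbb{B}$ about $\pi^{\ast}$ with
$\bar{\mathbb{B}}\subset\mathbb{D}$, such that all solutions starting in
$\mathbb{B}$ converge to $\pi^{\ast}$. Let $m>J(\pi^{\ast})$ be the minimum of
$J$ on the relative boundary of $\mathbb{B}$, and set
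$\mathbb{D}_{0}\doteq\{r\in\mathbb{B}:J(r)<m\}$. By Theorem \ref{thm:main}(a),
no solution leaves $\mathbb{D}_{0}$. If $r\in\mathbb{D}_{0}$ and $DJ(r)=0$,
Lemma \ref{lem:inv} shows that $J$ is constant along the solution started at
$r$. That solution converges to $\pi^{\ast}$, so $J(r)=J(\pi^{\ast})$ and hence
$r=\pi^{\ast}$. Parts (b) and (c) of Theorem \ref{thm:main} now apply on
$\mathbb{D}_{0}$.
\end{proof}

\section{Locally Gibbs Systems}
\label{sec:gibbs}

The principal application in \cite{BDFR} is to \emph{locally Gibbs} families.
For these, each $\Gamma(r)$ is irreducible, and its stationary distribution
$\pi(r)$ satisfies
\begin{equation}
\frac{\pi(r)_{y}}{\pi(r)_{x}}=e^{-\langle DU(r),e_{y}-e_{x}\rangle},
\qquad x,y\in\mathcal{X}, \label{eq:lg}
\end{equation}
for some $\mathcal{C}^{1}$ potential $U$ on $\mathcal{S}$. In this setting
\eqref{eq:nd} becomes a condition on fixed points. That condition appears in
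Section 4.1 of \cite{BDFR} for Gibbs systems, but is missing from Theorem 6.2
there, which the next result corrects.

\begin{theorem}
\label{thm:gibbs} For a locally Gibbs family, the function
$J(r)\doteq\sum_{x}r_{x}\log r_{x}+U(r)$ is a solution on
$\mathcal{S}^{\circ}$. If it is positive definite on
$\mathbb{D}\subset\mathcal{S}^{\circ}$, then it is a local Lyapunov function
for $(\mathbb{D},\pi^{\ast})$ if and only if $\pi^{\ast}$ is the only fixed
point in $\mathbb{D}$.
\end{theorem}

\begin{proof}
Let $r\in\mathcal{S}^{\circ}$ and $g\doteq DJ(r)$. By \eqref{eq:lg} there is
$c>0$ with $r_{x}e^{-g_{x}}=c\,\pi(r)_{x}$ for all $x$. Using the zero row
sums, and including the diagonal terms,
\[
-\boldsymbol{H}(r,-g)=\sum_{x,y}r_{x}e^{-g_{x}}\Gamma_{xy}(r)e^{g_{y}}
=c\sum_{y}\bigl(\pi(r)\Gamma(r)\bigr)_{y}e^{g_{y}}=0.
\]
The same relation shows that $g=0$ exactly when $r=\pi(r)$, that is, when $r$
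is a fixed point. The second assertion now follows from parts (b) and (c) of
Theorem \ref{thm:main}.
\end{proof}

\section{Counterexamples}
\label{sec:ex}

Each example below satisfies all the hypotheses of \cite[Theorem 5.3]{BDFR},
and lacks exactly one of the three properties in Theorem \ref{thm:main}(c). In
each case \eqref{eq:nd} fails at some $r\in\mathbb{D}\setminus\{\pi^{\ast}\}$,
so $J$ is not a local Lyapunov function.

\begin{example}[Reducible rates]
\normalfont Take $\Gamma\equiv0$, $\mathbb{D}=\mathcal{S}^{\circ}$ and
$J(r)=\Vert r-\pi^{\ast}\Vert^{2}$. Then $\boldsymbol{H}\equiv0$, so $J$ is a
solution, but every trajectory is constant.
\end{example}

\begin{example}[Critical points]
\label{ex:crit}\normalfont Let $d=2$, $\pi^{\ast}=(\frac12,\frac12)$,
$s\doteq r_{2}-\frac12$ and $\mathbb{D}\doteq\{|s|<\frac14\}$. Define
\[
\phi(s)\doteq s^{3}\sin^{2}(1/s),\quad\phi(0)\doteq0,\qquad
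J(r)\doteq\int_{0}^{s}\phi(w)\,dw.
\]
The function $\phi$ is Lipschitz on $[-\frac12,\frac12]$. It has the sign of
$s$ apart from a countable set of zeros, which accumulate at $0$. Thus $J$ is
$\mathcal{C}^{1}$ and positive definite, and every neighborhood of $\pi^{\ast}$
contains other critical points of $J$. Since
$\langle DJ(r),e_{2}-e_{1}\rangle=\phi(s)$,
\begin{equation}
-\boldsymbol{H}(r,-DJ(r))=\bigl(e^{\phi(s)}-1\bigr)
\bigl(r_{1}\Gamma_{12}(r)-r_{2}\Gamma_{21}(r)e^{-\phi(s)}\bigr).
\label{eq:two}
\end{equation}
We consider two irreducible Lipschitz choices of rates.

First let $\Gamma_{12}=\Gamma_{21}=1$. We have
$|\phi(s)|\leq4|s|\leq|\log(r_{2}/r_{1})|$, so $\phi(s)$ lies between $0$ and
$\log(r_{2}/r_{1})$. Therefore \eqref{eq:two} is nonpositive and $J$ is a
subsolution. The printed theorem thus fails, on every neighborhood of
$\pi^{\ast}$, for an ergodic linear chain.

Next let $\Gamma_{12}(r)=r_{2}\vee\frac14$ and
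$\Gamma_{21}(r)=(r_{1}\vee\frac14)e^{\phi(s)}$. Now \eqref{eq:two} vanishes on
$\mathbb{D}$, so $J$ is a solution. On $\mathbb{D}$ the ODE reads
$\dot{s}=r_{1}r_{2}(1-e^{\phi(s)})$. Its fixed points accumulate at
$\pi^{\ast}$, which is therefore not locally stable. This family is locally
Gibbs, with $\langle DU,e_{2}-e_{1}\rangle=\log(\Gamma_{21}/\Gamma_{12})$, and
on $\mathbb{D}$ the function $J$ differs by a constant from that of Theorem
\ref{thm:gibbs}. Hence the hypothesis on fixed points is needed there as well.
\end{example}

\begin{example}[Boundary points]
\normalfont Let $d=3$, with rate $1$ for the jumps $1\leftrightarrow2$ and
$2\leftrightarrow3$ and no other jumps, and let $\pi^{\ast}$ be uniform. Take
$\mathbb{D}$ to be the union of two small relatively open balls in
$\mathcal{S}$, centered at $\pi^{\ast}$ and at $e_{1}$. On the first, let
$J(r)\doteq\sum_{x}r_{x}\log(3r_{x})$, which is a solution by Theorem
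\ref{thm:gibbs}. On the second, let $J(r)\doteq1+r_{3}-\sigma^{2}$, where
$\sigma\doteq r_{2}+r_{3}$. There $g=DJ(r)$ satisfies $g_{2}-g_{1}=-2\sigma$
and $g_{3}-g_{2}=1$, so
\begin{align*}
-\boldsymbol{H}(r,-g)&=r_{1}(e^{-2\sigma}-1)+r_{2}(e^{2\sigma}-1)
+r_{2}(e-1)+r_{3}(e^{-1}-1)\\
&\leq(e-3)\sigma+O(\sigma^{2}).
\end{align*}
If the balls are small enough, $J$ is a positive definite subsolution whose
only critical point is $\pi^{\ast}$. However, at $r=e_{1}$ the only available
jump is from $1$ to $2$, and $g_{1}=g_{2}$, so \eqref{eq:nd} fails.
\end{example}

\end{document}
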